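\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Abelian Kernels in Pre-Galois Theory}
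\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a Galois extension with group $H$ of order $n$, where $F$ has enough roots of unity. We show that all embedding problems for $E/F$ with abelian kernel are solvable as soon as one problem whose class has order $n$ is solvable. This happens exactly when a primitive $n$-th root of unity is a product of elements $h(b)/b$. We also determine which finite covers of $H$ force this condition. With only finitely many roots of unity in $F$, the condition produces geometrically Galois extensions in the sense of D\`ebes and Harbater. It follows that for every finite group $H$, all extensions of $H$ by finite abelian groups are geometric Galois groups over a single number field, and that their regular inverse Galois problem over $\Qq^{\ab}$ reduces to one explicit group. For $H=\PSL_2(\Ff_p)$ the number field can be taken to be $\Qq(\zeta_n)$, and all these groups are regular Galois groups over $\Qq^{\ab}$. We also answer a question of D\`ebes and Harbater on torsors.
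\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $H$ be a finite group. We call a finite group {\em abelian-by-$H$} if it has an abelian normal subgroup with quotient $H$. Over a field $k$ of characteristic $0$, the basic inductive step in the regular inverse Galois problem is the following:

\smallskip
\centerline{(Ab/$k$): If $H$ is a regular Galois group over $k$, is every abelian-by-$H$ group one too?}
\smallskip

\noindent
A regular Galois group over $k$ is the group of a Galois extension $E/k(T)$ with $E\cap\overline k=k$.

The answer is yes for split extensions \cite[Section~16.4]{FJ}. In general the problem is open over $\Qq$ and over $\Qq^{\ab}$, where a positive answer would give regular realizations of all solvable groups. The non-split case includes the infinite sequences of Frattini covers of $H$ that define Fried's abelianized Modular Towers (\cite{Fr95}, \cite{BF}, \cite{Fr20}). Each of these covers has its own obstruction, and Fried conjectures that over a fixed number field they cannot all be realized regularly with a bounded number of branch points.

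D\`ebes and Harbater \cite{DH} introduced two weaker kinds of realization. A finite extension $M/k(T)$ is {\em geometrically Galois} with group $G$ if $M\otimes_k\overline k$ is a field, Galois over $\overline k(T)$ with group $G$. An extension $M/k$ is {\em pre-Galois} with group $G$ if $M\otimes_kL$ is a field, Galois over $L$ with group $G$, for some Galois extension $L/k$. The group $G$ is then a {\em geometric Galois group}, resp.\ a {\em pre-Galois group}, over $k$. For Hilbertian $k$ the first property implies the second \cite[Propositions~3.1(a) and~3.5]{DH}.

We study (Ab/$k$) with these notions in mind. The results fall under three headings.

\subsection{Embedding problems}

\begin{question}\label{q:one}
Let $E/F$ be Galois with group $H$. Is there a single condition under which all embedding problems for $E/F$ with abelian kernel are solvable? Which embedding problems imply all of them?
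\end{question}

Suppose that $F$ has characteristic $0$ and contains all roots of unity, and let $n=|H|$. Theorem~\ref{thm:criterion} shows that the following are equivalent:

\smallskip
\noindent (a) every embedding problem for $E/F$ with finite abelian kernel has a weak solution;

\noindent (b) some such problem, whose class in $H^2$ has order $n$, has a weak solution;

\noindent (c) $\zeta_n$ is a product of elements $h(b)/b$ with $h\in H$ and $b\in E^\times$.
\smallskip

\noindent
There is a version for each prime. Theorem~\ref{thm:power} and Corollary~\ref{cor:automatic} answer the second half of Question~\ref{q:one} by a necessary and sufficient group-theoretic condition, which applies to arbitrary finite kernels.

The classical theory treats one abelian kernel at a time; see \cite{ILF}. The closest earlier work is that of Merkurjev and Scavia \cite[Theorem~1.3]{MS}, who determine the problems with abelian kernel that are solvable for {\em every} $H$-extension, over fields with enough roots of unity. Our results concern a given extension, or all extensions that solve a given problem. Like theirs, our argument uses Kummer theory and the divisors on a linear representation. The other ingredient is the Magnus embedding \cite{Ma}.

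\subsection{Inverse Galois problems}

\begin{question}\label{q:field}
Given $H$, are all abelian-by-$H$ groups geometric Galois groups over one number field? Over which fields are they regular Galois groups?
\end{question}

Condition (c) involves only one root of unity. When the others are missing, it still solves every problem after a twist by the cyclotomic character, and this gives geometrically Galois extensions (Theorem~\ref{thm:geom}). The first part of Question~\ref{q:field} therefore has a positive answer for every $H$. Moreover there is one explicit finite group $H^\sharp$ such that all abelian-by-$H$ groups are regular Galois groups over $\Qq^{\ab}$ if and only if $H^\sharp$ is (Corollary~\ref{cor:test}).

Corollary~\ref{cor:PSL} treats $H=\PSL_2(\Ff_p)$. Every abelian-by-$H$ group is then a geometric Galois group and a pre-Galois group over $\Qq(\zeta_{|H|})$, and a regular Galois group over $\Qq^{\ab}$. For the groups in the abelianized Modular Towers of $H$, all branch points lie in one finite set. So the analog of Fried's conjecture for geometric Galois groups fails for these towers.

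In \cite[Question~1.1]{DH} it is asked how large a constant extension is needed to make a geometric Galois group regular. Theorem~\ref{thm:descent} gives a situation in which none is needed.

These results fall short of solving (Ab/$k$). Over cyclotomic fields we verify the criterion only at primes where the Sylow subgroups of $H$ are cyclic or dihedral, and we solve no problems with non-abelian kernel.

\subsection{Torsors}

A pre-Galois extension is potentially Galois (the same definition, with $L/k$ not required to be Galois), and its spectrum is a torsor under a twisted form of its group. In \cite[Question~2.24]{DH} it is asked whether these two properties together imply that the extension is pre-Galois. They do not (Proposition~\ref{prop:torsor}).

\smallskip
Section~\ref{sec:ep} deals with arbitrary fields and Section~\ref{sec:ff} with function fields. Section~\ref{sec:torsor}, on torsors, is independent of the rest.

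\section{Embedding problems with abelian kernel}\label{sec:ep}

Section~\ref{ss:m} attaches an integer $m(E/F)$ to a Galois extension. Section~\ref{ss:power} bounds it from below in terms of the embedding problems that are solvable, and Section~\ref{ss:twist} uses it to solve others. The two directions are combined in Section~\ref{ss:crit}.

\subsection{An invariant of Galois extensions}\label{ss:m}

We write $\Gamma_F$ for the absolute Galois group of $F$, and ``$\zeta_n\in F$'' to say that $F^\times$ has an element of order $n$. Let $E/F$ be Galois with finite group $H$, and let $\rho:\Gamma_F\to H$ be the restriction map. An {\em embedding problem with abelian kernel} for $E/F$ is an exact sequence of finite groups
\begin{equation}\label{eq:ep}
1\to A\to G\to H\to 1
\end{equation}
with $A$ abelian. Its {\em class} is the corresponding element of $H^2(H,A)$. A {\em weak solution} is a continuous homomorphism $\Gamma_F\to G$ that lifts $\rho$.

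\begin{definition}
Let $I(E/F)\subset E^\times$ be the subgroup generated by the elements $h(b)/b$ with $h\in H$ and $b\in E^\times$. Let $m(E/F)$ be the order of $F^\times\cap I(E/F)$.
\end{definition}

An element $c\in F^\times\cap I(E/F)$ satisfies $c^{|H|}=N_{E/F}(c)=1$. So this intersection is a cyclic group of roots of unity, and $m(E/F)$ divides $|H|$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $P\subset H$ is a subgroup, $n$ divides $m(E/E^P)$ and $\zeta_n\in F$, then $n$ divides $m(E/F)$.
\item[(b)] If $H$ has an element of order $n$ and $\zeta_n\in F$, then $n$ divides $m(E/F)$.
\item[(c)] If $h_1,\dots,h_r$ generate $H$, then every element of $I(E/F)$ can be written as $\prod_i h_i^{-1}(b_i)/b_i$ with $b_i\in E^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $I(E/E^P)\subset I(E/F)$. If $P$ is cyclic of order $n$, then $\zeta_n$ has norm $1$ in $E/E^P$, so Hilbert's Theorem~90 gives (b). Part (c) holds because the elements $h_i^{-1}-1$ generate the augmentation ideal of $\Zz[H]$ as a right ideal.
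\end{proof}

\begin{notation}\label{not:magnus}
Let $h_1,\dots,h_r$ generate $H$, let $\Phi$ be the free group on $x_1,\dots,x_r$, and let $R$ be the kernel of the map $\Phi\to H$ with $x_i\mapsto h_i$. Let $I_H$ be the augmentation ideal of $\Zz[H]$. There is an exact sequence of left $H$-modules, all free over $\Zz$,
\[0\to R^{\ab}\to\Zz[H]^r\xrightarrow{\ \partial\ } I_H\to 0,\qquad \partial(v_1,\dots,v_r)=\sum_i v_i(h_i-1).\]
It stays exact modulo any integer $e\ge 1$. Let $\mathbf e_1,\dots,\mathbf e_r$ be the standard basis. By \cite{Ma}, the assignment $x_i\mapsto(\mathbf e_i,h_i)$ identifies $\Phi/[R,R]R^e$ with
\[\mathcal G_e=\{(v,h)\in(\Zz/e)[H]^r\rtimes H\ :\ \partial v=h-1\}.\]

The cocycle $h\mapsto h-1$ generates $H^1(H,I_H)\cong\Zz/|H|$. The connecting isomorphism takes it to the class of $\Phi/[R,R]$ in $H^2(H,R^{\ab})$. Since $H^2(H,R^{\ab})/e$ injects into $H^2(H,R^{\ab}/e)$, {\em the class of $\mathcal G_e\to H$ has order $\gcd(e,|H|)$}. We set $H^\sharp=\mathcal G_{|H|}$, for any fixed choice of generators.
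\end{notation}

\subsection{Power cocycles}\label{ss:power}

Let $G$ be a finite group and $N$ a normal subgroup, not necessarily abelian. The group $G$ acts on $N^{\ab}$ by conjugation.

\begin{definition}
Let $q\in\Zz$. A {\em $q$-th power cocycle} for $(G,N)$ is a crossed homomorphism $\varphi:G\to N^{\ab}$ with the following property: for every subgroup $G'\supset N$ and every $g\in G'$, the elements $\varphi(g)$ and $g^q$ have the same image in $(G')^{\ab}$.
\end{definition}

The integers $q$ for which such a cocycle exists form an ideal of $\Zz$. We denote its non-negative generator by $m(G,N)$.

\begin{theorem}\label{thm:power}
Let $M/F$ be Galois with group $G$, let $E=M^N$, and assume that $\zeta_{\exp G}\in F$.
\begin{enumerate}
\item[(a)] The integer $m(G,N)$ divides $m(E/F)$.
\item[(b)] If $M=k(V)$ for a faithful linear representation $V$ of $G$ over a field $k$, and $F=M^G$, then $m(G,N)=m(E/F)$.
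\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=m(E/F)$. Let $\mu\subset F^\times$ be the finite cyclic group generated by $\zeta_{\exp G}$ and $\zeta_m$, and fix an injection $\iota:\mu\to\Qq/\Zz$. Every homomorphism from a subgroup of $G$ to $\Qq/\Zz$ takes its values in $\iota(\mu)$. Consider the $G$-stable group
\[X=\{x\in M^\times\ :\ \nu(x)/x\in\mu\ \text{ for all }\nu\in N\}.\]
For $x\in X$ define $\chi_x\in\Hom(N^{\ab},\Qq/\Zz)$ by $\chi_x(\nu)=\iota(\nu(x)/x)$. By Hilbert's Theorem~90, $x\mapsto\chi_x$ induces an isomorphism $X/E^\times\cong\Hom(N^{\ab},\Qq/\Zz)$. Moreover
\begin{equation}\label{eq:conj}
\chi_{g^{-1}x}(\nu)=\chi_x(g\nu g^{-1})\qquad(g\in G,\ \nu\in N).
\end{equation}

(a) The homomorphism $m\iota:\mu\to\Qq/\Zz$ vanishes on $\mu\cap I(E/F)$. As $\Qq/\Zz$ is divisible, it extends to a homomorphism $\theta:X\to\Qq/\Zz$ that vanishes on $I(E/F)$. For $g\in G$, the homomorphism $x\mapsto\theta(x)-\theta(g^{-1}x)$ vanishes on $E^\times$. So there is a unique $\varphi(g)\in N^{\ab}$ with
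\begin{equation}\label{eq:theta}
\theta(x)-\theta(g^{-1}x)=\chi_x(\varphi(g))\qquad\text{for all }x\in X.
\end{equation}
By \eqref{eq:conj} we have $\varphi(gg')=\varphi(g)+g\cdot\varphi(g')$, so $\varphi$ is a crossed homomorphism.

Let $G'\supset N$ be a subgroup and $\chi:G'\to\Qq/\Zz$ a character. Hilbert's Theorem~90 gives $x\in X$ with $\iota(g(x)/x)=\chi(g)$ for all $g\in G'$. For $g\in G'$, equation \eqref{eq:theta} then reads $m\chi(g)=\chi(\varphi(g))$. Since $\chi$ is arbitrary, $\varphi$ is an $m$-th power cocycle.

(b) Let $\varphi$ be a $q$-th power cocycle. We construct a homomorphism $\theta:X\to\Qq/\Zz$ that satisfies \eqref{eq:theta} and equals $q\iota$ on $\mu$. Note that $\mu\subset k^\times$, and extend $q\iota$ to a homomorphism $\theta_0:k^\times\to\Qq/\Zz$.

For each $N$-orbit of irreducible hypersurfaces in $V$, take a reduced equation $f$ of their union. The group $N$ multiplies $f$ by roots of unity, so $f\in X$. By unique factorization, $X/k^\times$ is the free abelian group on the cosets $k^\times f$, and $G$ permutes these cosets. Choose one $f$ in each $G$-orbit, and set
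\[\theta(c\cdot g^{-1}f)=\theta_0(c)-\chi_f(\varphi(g))\qquad(c\in k^\times,\ g\in G).\]
To see that this is well defined, let $G'\supset N$ be the stabilizer of $k^\times f$, and let $\chi(g')=\iota(g'(f)/f)$ for $g'\in G'$. Replacing $g$ by $g'g$ multiplies $g^{-1}f$ by a constant on which $\theta_0$ takes the value $-q\chi(g')$. On the other hand $\chi$ extends $\chi_f$, so
\[\chi_f(\varphi(g'g))=\chi_f(\varphi(g'))+\chi_f(g'\cdot\varphi(g))=q\chi(g')+\chi_f(\varphi(g)).\]
The two values agree. Hence $\theta$ extends to a homomorphism on $X$ that equals $\theta_0$ on $k^\times$.

Equation \eqref{eq:theta} is clear for $x\in k^\times$. For $x=g_1^{-1}f$, its left side is
\[\chi_f(\varphi(g_1g))-\chi_f(\varphi(g_1))=\chi_f(g_1\cdot\varphi(g))=\chi_x(\varphi(g)),\]
by \eqref{eq:conj}. So \eqref{eq:theta} holds on $X$. Taking $x\in E^\times$ shows that $\theta$ vanishes on $I(E/F)$. Thus $q\iota(\zeta_m)=0$, and $m$ divides $q$. Together with (a) this proves (b).
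\end{proof}

\begin{corollary}\label{cor:order}
If \eqref{eq:ep} has a weak solution and $\zeta_{\exp G}\in F$, then the order of its class divides $m(E/F)$.
\end{corollary}

\begin{proof}
Let $G_1\subset G$ be the image of the weak solution and $N=G_1\cap A$. The class of \eqref{eq:ep} is the image of the class $\varepsilon_1\in H^2(H,N)$ of $G_1$. Put $m=m(E/F)$. By Theorem~\ref{thm:power}(a) there is an $m$-th power cocycle $G_1\to N$. Its restriction to $N$ is $m\cdot\mathrm{id}_N$, as one sees by taking $G'=N$. By the inflation--restriction sequence, the transgression of $m\cdot\mathrm{id}_N$ vanishes. This transgression is $\pm m\varepsilon_1$.
\end{proof}

\subsection{Twisted solutions}\label{ss:twist}

The next result assumes no roots of unity beyond those counted by $m(E/F)$.

\begin{proposition}\label{prop:twist}
Let $n$ divide $m(E/F)$ and put $d=|H|/n$. Consider a problem \eqref{eq:ep} in which the exponent $e$ of $A$ is prime to $d$ and invertible in $F$. Let
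\[\Lambda=\ker\big((\Zz/ne)^\times\to(\Zz/n)^\times\big),\]
and let $\chi:\Gamma_F\to\Lambda$ be the cyclotomic character. Then there are an action of $\Lambda$ on $G$, which preserves $A$ and is trivial on $H$, and a continuous homomorphism
\[\psi:\Gamma_F\to G\rtimes\Lambda\]
that lifts $(\rho,\chi):\Gamma_F\to H\times\Lambda$.
\end{proposition}

\begin{proof}
Choose generators $g_1,\dots,g_r$ of $G$ and use Notation~\ref{not:magnus} for their images $h_1,\dots,h_r$ in $H$. Then $x_i\mapsto g_i$ defines a surjection $\mathcal G_e\to G$ over $H$. Put $B=(\Zz/e)[H]$ and $N_H=\sum_{g\in H}g\in B$. For $\lambda\in\Lambda$ write $\lambda=1+n\,u(\lambda)$ with $u(\lambda)\in\Zz/e$; then $u(\lambda\lambda')=u(\lambda)+\lambda u(\lambda')$.

\smallskip
{\it A Kummer cocycle.} Let $\xi\in F^{\rm sep}$ be a primitive $ne$-th root of unity. Since $n$ divides $m(E/F)$, Lemma~\ref{lem:basic}(c) gives $b_1,\dots,b_r\in E^\times$ with
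\begin{equation}\label{eq:b}
\xi^e=\prod_i h_i^{-1}(b_i)/b_i.
\end{equation}
For $g\in H$ choose $\beta_{i,g}\in F^{\rm sep}$ with $\beta_{i,g}^e=g(b_i)$. For $\sigma\in\Gamma_F$ with $\rho(\sigma)=h$, define $c_{i,g}(\sigma)\in\Zz/e$ by
\[\sigma(\beta_{i,g})=\xi^{n\,c_{i,hg}(\sigma)}\,\beta_{i,hg},\]
and let $\kappa(\sigma)\in B^r$ have $i$-th entry $\sum_g c_{i,g}(\sigma)g$. Applying two automorphisms in succession gives
\[\kappa(\sigma\tau)=\kappa(\sigma)+\chi(\sigma)\rho(\sigma)\kappa(\tau).\]
So we have a homomorphism
\[\psi_0:\Gamma_F\to B^r\rtimes(H\times\Lambda),\qquad\psi_0(\sigma)=\big(-d^{-1}\kappa(\sigma),\rho(\sigma),\chi(\sigma)\big).\]

\smallskip
{\it Computation of $\partial\kappa$.} Put $z_g=\prod_i\beta_{i,gh_i^{-1}}/\beta_{i,g}$. By \eqref{eq:b} we have $z_g^e=\xi^e$, so $z_g=\xi^{1+na_g}$ with $a_g\in\Zz/e$. Put $a=\sum_g a_gg\in B$. Since $\prod_gz_g=1$, the augmentation of $a$ is $-d$. If each $\beta_{i,g}$ is multiplied by $\xi^{np_{i,g}}$, then $a$ changes by $\partial p$, where $p=(\sum_gp_{i,g}g)_i$. The image of $\partial$ is the whole augmentation ideal. So we may choose the roots $\beta_{i,g}$ so that $a=-d\cdot 1$.

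Let $\sigma\in\Gamma_F$, and write $h=\rho(\sigma)$, $\lambda=\chi(\sigma)$ and $u=u(\lambda)$. By the definition of $z_g$, we have $\sigma(z_g)/z_{hg}=\xi^{nc}$, where $c$ is the coefficient of $hg$ in $\partial\kappa(\sigma)$. From $z_g=\xi^{1+na_g}$ we get $c=u+\lambda a_g-a_{hg}$. Therefore
\begin{equation}\label{eq:dk}
\partial\kappa(\sigma)=uN_H-d(\lambda h-1).
\end{equation}

\smallskip
{\it The action of $\Lambda$.} Choose $w\in B^r$ with $\partial w=N_H-nd$; this element has augmentation $0$. The formula $s(\lambda)=(-d^{-1}u(\lambda)w,1,\lambda)$ defines a homomorphism $s:\Lambda\to B^r\rtimes(H\times\Lambda)$. For $(v,h)\in\mathcal G_e$ we have
\[s(\lambda)\,(v,h,1)\,s(\lambda)^{-1}=\big(\lambda v+d^{-1}u(\lambda)(h-1)w,\ h,\ 1\big).\]
The image of the first entry under $\partial$ is $(\lambda-nu(\lambda))(h-1)=h-1$. So $s(\Lambda)$ normalizes $\mathcal G_e$. It acts trivially on $H$ and by scalars on $\ker(\mathcal G_e\to H)$. Hence it preserves $\ker(\mathcal G_e\to G)$ and acts on $G$.

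Finally $\psi_0(\sigma)=(v,h,1)\,s(\lambda)$ with $v=d^{-1}(uhw-\kappa(\sigma))$. By \eqref{eq:dk},
\[\partial v=d^{-1}u(N_H-ndh)-d^{-1}uN_H+\lambda h-1=h-1.\]
So $\psi_0$ takes its values in $\mathcal G_e\rtimes s(\Lambda)$. Let $\psi$ be its composite with the surjection onto $G\rtimes\Lambda$.
\end{proof}

\subsection{The criterion}\label{ss:crit}

\begin{theorem}\label{thm:criterion}
Let $\ell$ be a prime, and assume that $\zeta_{\ell^j}\in F$ for all $j$. Let $E/F$ be Galois with finite group $H$, and let $n$ be the order of a Sylow $\ell$-subgroup of $H$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] Every embedding problem for $E/F$ whose kernel is an abelian $\ell$-group has a weak solution.
\item[(ii)] Some such problem, whose class has order $n$, has a weak solution.
\item[(iii)] $\zeta_n\in I(E/F)$; that is, $n$ divides $m(E/F)$.
\end{enumerate}
\end{theorem}

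\begin{proof}
(i)$\Rightarrow$(ii): Take $\mathcal G_n\to H$, as in Notation~\ref{not:magnus}.

(ii)$\Rightarrow$(iii): Let $P$ be a Sylow $\ell$-subgroup of $H$. The restriction of the problem to $P$ has a weak solution over $E^P$, and its middle term is an $\ell$-group. Its class still has order $n$, since restriction to $P$ is injective on $\ell$-primary cohomology. Now apply Corollary~\ref{cor:order} and Lemma~\ref{lem:basic}(a).

(iii)$\Rightarrow$(i): Apply Proposition~\ref{prop:twist}. The character $\chi$ is trivial, so $\psi$ takes its values in $G$.
\end{proof}

\begin{corollary}\label{cor:automatic}
Let $k$ be a field containing $\Qq^{\ab}$, let $G$ be a finite group and $N$ a normal subgroup. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] For every field $F\supset k$ and every Galois extension $M/F$ with group $G$, all embedding problems for $M^N/F$ with abelian kernel have weak solutions.
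\item[(ii)] $m(G,N)=|G/N|$.
\end{enumerate}
\end{corollary}

\begin{proof}
A problem with abelian kernel is the fiber product over $G/N$ of its primary parts. So by Theorem~\ref{thm:criterion}, condition (i) says that $m(M^N/F)=|G/N|$ for all such $M/F$. By Theorem~\ref{thm:power}, this is equivalent to (ii).
\end{proof}

For $N=1$ we have $m(G,N)=\exp G$. This is the setting of \cite{MS}, and (ii) then says that all Sylow subgroups of $G$ are cyclic. The next example shows that a kernel of order $2$ can be enough to obtain (ii) for a non-cyclic $2$-group.

\begin{example}\label{ex:dihedral}
Let $N$ be central in $G$, and let $G/N$ be dihedral of order $2q$, where $q\ge2$ is a power of $2$. Assume that some Klein four-subgroup of $G/N$ has non-abelian inverse image in $G$. Then $m(G,N)=2q$.

Indeed $m(G,N)$ divides $2q$ by Theorem~\ref{thm:power}, so we must show that there is no $q$-th power cocycle. Such a cocycle would be a homomorphism, as $N$ is central. It would equal $g\mapsto g^q$, as each group $\langle g,N\rangle$ is abelian. Let $s,t\in G$ lift two reflections that generate $G/N$, and put $y=st$. The elements $s^2$ and $t^2$ are central, and conjugation by either of $s,t$ takes $y$ to $ts=s^2t^2y^{-1}$. If $y^q=s^qt^q$, then $s$ and $t$ both commute with $y^{q/2}$. But every Klein four-subgroup of $G/N$ is conjugate to the image of $\langle s,y^{q/2}\rangle$ or of $\langle t,y^{q/2}\rangle$. This contradicts the assumption.
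\end{example}

\section{Function field extensions}\label{sec:ff}

In this section $k$ has characteristic $0$. A surjection $G\to H$ is a {\em Frattini cover} if no proper subgroup of $G$ maps onto $H$.

\subsection{Geometrically Galois extensions}

\begin{theorem}\label{thm:geom}
Let $E/k(T)$ be a regular Galois extension with group $H$. Let $G$ be an extension of $H$ by a finite abelian group $A$ of exponent $e$. Assume that $m(E/k(T))$ has a divisor $n$ such that $|H|/n$ is prime to $e$.
\begin{enumerate}
\item[(a)] There is a geometrically Galois extension $M/k(T)$ with group $G$ that contains $E$ and becomes Galois over $k(\zeta_{ne})$. In particular $G$ is a regular Galois group over $k(\zeta_{ne})$.
\item[(b)] If $G\to H$ is a Frattini cover, then $M$ can be chosen with its branch points in a finite set that depends only on $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We make the choices in the proof of Proposition~\ref{prop:twist} so that $\psi$ maps $\Gamma_{\overline k(T)}$ onto $G$. Let $g_1,\dots,g_t\in G$ lift generators of $H$, and let $g_{t+1},\dots,g_r$ generate $A$. Choose $b_1,\dots,b_t$ satisfying \eqref{eq:b}. Since $h_j=1$ for $j>t$, the remaining $b_j$ are arbitrary.

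Let $Y$ be the smooth projective curve with function field $E$, and let $f$ be a non-constant primitive element of $E/k(T)$. All but finitely many points $P\in Y(\overline k)$ have the following properties:
\begin{itemize}
\item the map $Y\to\Pp^1$ given by $T$ is unramified at $P$;
\item the functions $b_1,\dots,b_t$ have no zero or pole on the orbit $HP$;
\item the function $f$ takes finite, pairwise distinct values on $HP$, and $f-f(P)$ has a simple zero at $P$.
\end{itemize}
As $k$ is infinite, we can choose such points $P_j$, for $t<j\le r$, with $f(P_j)\in k$ and with the sets $f(HP_j)$ pairwise disjoint. Put $b_j=f-f(P_j)$.

Fix $j>t$. The function $b_j$ has a simple zero at $P_j$, and all $g(b_i)$ with $(i,g)\neq(j,1)$ are units there. So an inertia group above $P_j$ in $\Gamma_{\overline k(T)}$ contains an element $\sigma$ that multiplies $\beta_{j,1}$ by $\xi^n$ and fixes $E$ and all other $\beta_{i,g}$. Then $\kappa(\sigma)=\mathbf e_j$, so $\psi(\sigma)^{-d}=g_j$. Thus $\psi(\Gamma_{\overline k(T)})$ contains $A$. It lies in $G$, and it maps onto $H$ because $E$ is regular. So it equals $G$.

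Let $M$ be the fixed field of $\psi^{-1}(\Lambda)$. It contains $E$. The group $\Gamma_{\overline k(T)}$ acts on $(G\rtimes\Lambda)/\Lambda$ through the simply transitive action of $G$. Hence $M$ is geometrically Galois with group $G$. Over $k(\zeta_{ne})$ the character $\chi$ becomes trivial, so $M$ becomes Galois.

(b) Fix the generators of $H$ once and for all. Here their lifts generate $G$, so we may take $r=t$. The group $\psi(\Gamma_{\overline k(T)})$ maps onto $H$, so it equals $G$. The element $\xi^e$ in \eqref{eq:b} ranges over a finite set as $G$ varies, so finitely many functions $b_i$ serve for all $G$. Each branch point of $M$ is a branch point of $E$ or lies below a zero or pole of one of them.
\end{proof}

\begin{corollary}\label{cor:test}
Let $H$ be a finite group of order $n$.
\begin{enumerate}
\item[(a)] Assume that $\zeta_{n^2}\in k$ and that $H^\sharp$ is a regular Galois group over $k$. Then every abelian-by-$H$ group is a geometric Galois group over $k$, and a regular Galois group over a cyclotomic extension of $k$.
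\item[(b)] All abelian-by-$H$ groups are regular Galois groups over $\Qq^{\ab}$ if and only if $H^\sharp$ is.
\item[(c)] There is a number field over which every abelian-by-$H$ group is a geometric Galois group and a pre-Galois group.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $E/k(T)$ be the subextension with group $H$ of a regular realization of $H^\sharp$. The exponent of $H^\sharp$ divides $n^2$, and its class has order $n$. So $m(E/k(T))=n$ by Corollary~\ref{cor:order}, and Theorem~\ref{thm:geom} gives (a). Part (b) follows, since $H^\sharp$ is abelian-by-$H$. By Riemann's Existence Theorem, $H^\sharp$ is a regular Galois group over some number field containing $\zeta_{n^2}$. This gives (c).
\end{proof}

\subsection{A descent result}

By \cite[Corollary~3.13]{DH}, a geometric Galois group $G$ over $k$ becomes a regular Galois group over an extension of degree dividing $|\Aut(G)|$, or $|\Out(G)|$ under further hypotheses. That result keeps the cover and enlarges the field. In the following situation one can keep the field and change the cover.

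\begin{theorem}\label{thm:descent}
Assume that $k\supset\Qq^{\ab}$. Let $M/k(T)$ be geometrically Galois with group $G$. Suppose there is an intermediate field $E$ such that $E/k(T)$ is Galois with group $H$ and $M/E$ is Galois with abelian group $A$. If the class of $G$ in $H^2(H,A)$ has order $|H|$, then $G$ and all other abelian-by-$H$ groups are regular Galois groups over $k$.
\end{theorem}

\begin{proof}
Choose a finite Galois extension $k'/k$, with group $\Delta$, such that $Mk'/k(T)$ is Galois. Let $\widehat G=\Gal(Mk'/k(T))$, so that $G=\ker(\widehat G\to\Delta)$. The fields $M$ and $Ek'$ are Galois and linearly disjoint over $E$. So $N=\Gal(Mk'/E)$ is isomorphic to $A\times\Delta$, and $A$ is the kernel of $N^{\ab}\to\Delta^{\ab}$.

Put $m=m(E/k(T))$. Theorem~\ref{thm:power}(a) gives an $m$-th power cocycle $\varphi:\widehat G\to N^{\ab}$. For $g\in G$, the elements $\varphi(g)$ and $g^m$ have the same image in $\widehat G^{\ab}$, so $\varphi(g)$ is trivial in $\Delta^{\ab}$. Thus $\varphi$ restricts to a crossed homomorphism $G\to A$ that is multiplication by $m$ on $A$. As in Corollary~\ref{cor:order}, it follows that $m$ kills the class of $G$. So $m=|H|$, and Theorem~\ref{thm:geom} applies.
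\end{proof}

\subsection{Realizations}

We use two known results. For a prime $p$, the $p$-torsion of an elliptic curve over $\Qq(T)$ with $j$-invariant $T$ gives a regular realization of $\SL_2(\Ff_p)$ over $\Qq(\zeta_p)$ \cite{Ig}. For every prime power $q$, the groups $\SL_2(\Ff_q)$ and $\GL_2(\Ff_q)$ are regular Galois groups over $\Qq^{\ab}$ (\cite{Be}; \cite[Chapter~II]{MM}).

\begin{corollary}\label{cor:PSL}
\begin{enumerate}
\item[(a)] Let $p\ge5$ be prime, $H=\PSL_2(\Ff_p)$ and $n=|H|$. Every extension $G$ of $H$ by a finite abelian group of exponent $e$ is a geometric Galois group and a pre-Galois group over $\Qq(\zeta_n)$, and a regular Galois group over $\Qq(\zeta_{ne})$. When $G\to H$ is a Frattini cover, the branch points can be taken in a finite set that depends only on $p$.
\item[(b)] Let $q$ be a prime power. Every extension of $\PSL_2(\Ff_q)$ or $\PGL_2(\Ff_q)$ by a finite abelian group of order prime to $q$ is a regular Galois group over $\Qq^{\ab}$.
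\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $k=\Qq(\zeta_n)$, which contains $\zeta_p$. Let $M/k(T)$ be a regular realization of $\SL_2(\Ff_p)$, and let $E$ be the fixed field of $\{\pm1\}$. The Sylow subgroups of $H$ of odd order are cyclic. So the odd part of $n$ divides $m(E/k(T))$, by Lemma~\ref{lem:basic}(b).

A Sylow $2$-subgroup $P$ of $H$ is dihedral. Its inverse image in $\SL_2(\Ff_p)$ is a generalized quaternion group of exponent $|P|$, and the inverse image of a Klein four-subgroup is a quaternion group. By Example~\ref{ex:dihedral} and Theorem~\ref{thm:power}(a), applied to $M/E^P$, the integer $|P|$ divides $m(E/E^P)$. By Lemma~\ref{lem:basic}(a) we get $m(E/k(T))=n$. Now apply Theorem~\ref{thm:geom}.

(b) Argue in the same way over $k=\Qq^{\ab}$, starting from $\SL_2(\Ff_q)$ or $\GL_2(\Ff_q)$. For odd $\ell\nmid q$ the Sylow $\ell$-subgroups of the quotient $H$ are cyclic. For odd $q$ the Sylow $2$-subgroups are dihedral, and Example~\ref{ex:dihedral} applies; for $\PGL_2(\Ff_q)$, use the anticommuting matrices $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So the part of $|H|$ prime to $q$ divides $m(E/k(T))$, and we take it as $n$ in Theorem~\ref{thm:geom}.
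\end{proof}

At a prime that divides $|H|$ only once, no roots of unity are needed.

\begin{corollary}\label{cor:Q}
Let $H$ be a regular Galois group over $k$, and let $\ell$ be a prime dividing $|H|$ exactly once. Then every Frattini cover $G\to H$ whose kernel $A$ is an abelian $\ell$-group is a geometric Galois group over $k$. If $k$ is Hilbertian, for example $k=\Qq$, it is also a pre-Galois group over $k$.
\end{corollary}

\begin{proof}
Let $\rho:\Gamma_{k(T)}\to H$ be a regular realization. By Lemma~\ref{lem:basic}(b), Proposition~\ref{prop:twist} applies over $k(\zeta_\ell)(T)$ with $n=\ell$. Here $\Lambda$ is the Sylow $\ell$-subgroup of $(\Zz/\ell e)^\times$. Let $\chi':\Gamma_{k(T)}\to\Lambda$ be the projection of the cyclotomic character. The obstruction to lifting $(\rho,\chi')$ to $G\rtimes\Lambda$ lies in $H^2(k(T),A)$. It vanishes over $k(\zeta_\ell)(T)$, an extension of degree prime to $\ell$, so it is zero. A lift maps $\Gamma_{\overline k(T)}$ onto $G$, by the Frattini property. We conclude as in the proof of Theorem~\ref{thm:geom}(a).
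\end{proof}

\section{Potentially Galois extensions and torsors}\label{sec:torsor}

Let $E/k$ be a finite separable extension. Let $\Gamma$ be the Galois group of its Galois closure, acting on the set $S$ of $k$-embeddings of $E$ in that closure. By \cite[Corollary~2.7]{DH}, the extension is potentially Galois (resp.\ pre-Galois) with group $G$ if and only if $\Gamma$ has a subgroup (resp.\ a normal subgroup) isomorphic to $G$ that is simply transitive on $S$. By Galois descent, $\mathrm{Spec}(E)$ is a torsor under a twisted form of $G$ if and only if $\Gamma$ normalizes a simply transitive group of permutations of $S$ isomorphic to $G$; see \cite[Theorem~2.1]{GP}.

\begin{proposition}\label{prop:torsor}
Let $D$ be the dihedral group of order $8$ and $G=D\times(\Zz/2)^3$. There is an extension $E/\Qq$ of degree $64$ that is potentially Galois with group $G$, whose spectrum is a torsor under a twisted form of $G$, and that is not pre-Galois with any group.
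\end{proposition}

\begin{proof}
Let $\Gamma_1=\PSL_2(\Ff_7)$ act on $S_1=\Pp^1(\Ff_7)$. The point stabilizers have order $21$, so a Sylow $2$-subgroup, which is isomorphic to $D$, is simply transitive. The group $\Gamma_1$ preserves the extended binary quadratic residue code of length $8$. The automorphism group of that code is $\mathrm{AGL}_3(\Ff_2)$ in its natural action. So $\Gamma_1$ normalizes a simply transitive group isomorphic to $(\Zz/2)^3$.

Write $D=V\rtimes C$, with $V$ a Klein four-group and $|C|=2$. Let $\Gamma_2=V\times C\cong(\Zz/2)^3$ act on $S_2=D$, with $V$ acting by left translations and $C$ by right translations. This action is simply transitive, and it normalizes the group of all left translations, which is isomorphic to $D$.

Thus $\Gamma=\Gamma_1\times\Gamma_2$, acting on $S_1\times S_2$, contains a simply transitive subgroup $D\times(\Zz/2)^3$ and normalizes a simply transitive group $(\Zz/2)^3\times D$. Both are isomorphic to $G$. A normal $2$-subgroup of $\Gamma$ projects trivially to the simple group $\Gamma_1$, so it has order at most $8$. Hence $\Gamma$ has no simply transitive normal subgroup.

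The group $\Gamma_1$ is the Galois group of $x^7-7x+3$ over $\Qq$. The compositum of the splitting field with $\Qq(\sqrt2,\sqrt3,\sqrt5)$ has group $\Gamma$. Take for $E$ the fixed field of the stabilizer of a point of $S_1\times S_2$.
\end{proof}

\end{document}
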